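# Strategyproof Facility Location in Normed Space: Generic Dictatorship and an Approximation Dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

We study deterministic strategyproof mechanisms for locating one facility in a finite-dimensional normed space. We assume neither group-strategyproofness, anonymity, continuity nor translation invariance.

For every smooth, strictly convex norm, we prove a dichotomy for the social cost. If the norm has an orthogonal basis, the coordinate-wise median is a 3-approximation. Otherwise the optimal ratio for $n$ agents is exactly $n-1$, the ratio of a dictatorship.

We also determine which of these norms force every unanimous strategyproof mechanism to be dictatorial. They are those without a nontrivial Moreau decomposition into two mutually polar cones. In every dimension $d\ge3$, the norms that force dictatorship form an open dense subset of all norms. As an application, truthful aggregation of budgets over at least five projects has optimal ratio $n-1$ under every $\ell_p$ distance with $1<p<\infty$ and $p\neq2$.

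## 1 Introduction

A facility must be placed in a normed space, and each of $n$ agents wants it close to a point that only she knows. A mechanism maps the reported points to a location. It is *strategyproof* if no agent can bring the facility closer by lying.

On unrestricted preference domains, strategyproofness leads to dictatorship [Gibbard 1973; Satterthwaite 1975]. Spatial preferences are the classical way out. Median rules work on the line [Moulin 1980] and, coordinate by coordinate, for separable preferences in higher dimensions [Border and Jordan 1983]. The plane has been studied for the Euclidean norm [Kim and Roush 1984; Peters et al. 1993] and for strictly convex norms [van der Stel 2000].

Following Procaccia and Tennenholtz [2009], such mechanisms are also judged by how well they approximate the optimal sum of distances. The coordinate-wise median has ratio at most 3 in every $\ell_p^d$ [Gravin and Jia 2025; Hastings 2026]. For Euclidean space, Jia [2026] recently proved that it is optimal among anonymous mechanisms, and among all mechanisms as $n\to\infty$. His proof rests on a rigidity theorem for anonymous, translation-invariant mechanisms.

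Less is known about other norms in dimension three or more. Tang, Yu and Zhao [2020] proved that in every strictly convex space, a unanimous deterministic mechanism that resists manipulation by *groups* is dictatorial. Lin [2020] studied translation-invariant two-agent mechanisms in $\ell_p$. Gershkov, Moldovanu and Shi [2020] showed that the coordinate-wise median is strategyproof exactly when its basis is orthogonal in the sense of Birkhoff and James. That result concerns one mechanism, and does not say whether another can succeed where the median fails.

This paper answers two questions for all smooth, strictly convex norms. When can a strategyproof mechanism avoid dictatorship? When can it approximate the optimum better than a dictator does?

### 1.1 Our Results

A basis is *orthogonal* if deleting a coordinate never increases the norm. A mechanism is *near-unanimous* if it selects a point whenever at least $n-1$ agents report it. Let $\alpha_n(X)$ be the best social cost ratio of a deterministic strategyproof mechanism on $X$.

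**Theorem 2.** *Let $X$ be smooth and strictly convex, and let $n\ge3$. A near-unanimous strategyproof mechanism exists if and only if $X$ has an orthogonal basis. If it has one, then $\alpha_n(X)\le3$. Otherwise $\alpha_n(X)=n-1$.*

So any mechanism that improves on a dictator, by any amount and for any single $n$, certifies that some coordinate-wise median is strategyproof.

Dictatorship itself is governed by a different condition. A *Moreau pair* consists of two convex cones that decompose every vector into mutually orthogonal parts (Definition 2.5). Call a norm *dictatorial* if, for every $n\geq2$, all of its unanimous strategyproof mechanisms are dictatorial.

**Theorem 3.** *A smooth, strictly convex norm in dimension $d\ge2$ is dictatorial if and only if it has no nontrivial Moreau pair.*

**Theorem 4.** *For $d\ge3$, the dictatorial norms form an open dense subset of the space of all norms on $\mathbb R^d$.*

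For a generic norm, then, the deterministic theorem of Tang, Yu and Zhao holds without its group hypothesis. Arbitrarily small perturbations of the Euclidean norm on $\mathbb R^3$ leave only dictatorships. The bound $d\ge3$ is sharp, since every normed plane has an orthogonal basis by Auerbach's lemma. Table 1 summarizes the classification.

| Geometry | Non-dictatorial unanimous mechanism | $\alpha_n$ | Examples |
|---|---|---|---|
| orthogonal basis | exists | $\le3$ | planes, $\ell_p^d$ |
| nontrivial Moreau pair, no orthogonal basis | exists | $n-1$ | $\{h:\sum_i h_i=0\}\subset\ell_p^m$, $m\ge5$, $p\ne2$ |
| no nontrivial Moreau pair | none | $n-1$ | generic norms, $d\ge3$ |

*Table 1. Strategyproof mechanisms in smooth, strictly convex space.*

### 1.2 Our Techniques

**Cone comparison.** For two agents, we attach to each point the cones of directions in which either agent can pull the facility. A comparison lemma shows that these cones are constant on the cells of a finite hyperplane arrangement. On each cell the mechanism is a projection onto a cone. Across a wall, the projection changes along a single line (Theorem 1).

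**Counting walls.** With $n$ agents, we transfer agents one at a time from one bloc to another. Adding up the changes across walls writes the identity map as a sum of rank-one projections. Taking traces shows that there are exactly $d$ of them, which yields a basis. The incentives of the transferred agents make this basis orthogonal.

**Perturbation.** A nontrivial Moreau pair forces the derivative of the norm to map a convex cone onto a convex cone. A small, rapidly oscillating perturbation prevents this.

## 2 Preliminaries

Let $X$ be a real normed space of dimension $d$, with $2\le d<\infty$. Unless stated otherwise, the norm is strictly convex and *smooth*, meaning differentiable away from $0$. A mechanism is a map $f:X^n\to X$, with $n\ge2$.

**Definition 2.1 (Strategyproofness).** A mechanism $f$ is strategyproof if $\|f(\boldsymbol x)-x_i\|\le\|f(x_i',\boldsymbol x_{-i})-x_i\|$ for all $\boldsymbol x$, $i$ and $x_i'$.

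**Definition 2.2 (Unanimity and dictatorship).** A mechanism $f$ is unanimous if $f(x,\dots,x)=x$ for all $x$. It is near-unanimous if it outputs $x$ whenever at least $n-1$ agents report $x$. It is dictatorial if there is an $i$ with $f(\boldsymbol x)=x_i$ for all $\boldsymbol x$.

The social cost of $y$ is $\mathsf{sc}(y,\boldsymbol x)=\sum_i\|x_i-y\|$. The ratio of $f$ is the least $\alpha$ such that $\mathsf{sc}(f(\boldsymbol x),\boldsymbol x)\le\alpha\min_y\mathsf{sc}(y,\boldsymbol x)$ for all $\boldsymbol x$.

**Definition 2.3 (Orthogonal basis).** A basis $e_1,\dots,e_d$ is orthogonal if $\|h\|\le\|h+se_i\|$ for every $i$, every $s\in\mathbb R$ and every $h$ in the span of the other basis vectors.

The next two facts are standard. The second is the uncompromising property used by Tang, Yu and Zhao [2020].

**Lemma 2.4.** *Let $f$ be strategyproof for an arbitrary norm.*

*(a) Fixing some reports, or merging several agents into one agent who reports for all of them, gives a strategyproof mechanism.*

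*(b) If an agent changes her report to the current output, the output does not change.*

*Proof.* Fixing reports is immediate. For merging, switch the members one at a time from their common true point to their common lie. No step brings the output closer to the true point. For (b), an agent located at the output can obtain cost zero by repeating her old report. ∎

As in Gershkov et al. [2020], we use the semi-inner product [Giles 1967]
$$\langle u,v\rangle=\frac{d}{dt}\Big|_{t=0}\tfrac12\|u+tv\|^2 .$$
It is continuous, linear in $v$ and homogeneous in $u$ for all real scalars. It is not symmetric in general. We have $\langle u,u\rangle=\|u\|^2$ and $|\langle u,v\rangle|\le\|u\|\|v\|$. The map $J:u\mapsto\langle u,\cdot\rangle$ is a homeomorphism from $X$ onto $X^*$.

First-order optimality and strict convexity give the following criterion.

> **(N)** A point $z$ is nearest to $y$ on the segment $[z,c]$ if and only if $\langle y-z,c-z\rangle\le0$. If this inequality holds for all $c$ in a set $S\ni z$, then $z$ is the unique nearest point of $S$ to $y$.

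For a closed convex cone $K$, let $P_K$ be the nearest point map onto $K$, and let
$$K^\circ=\{v:\langle v,k\rangle\le0\text{ for all }k\in K\}.$$
Since $J$ is onto, the separation theorem shows that $K\subseteq K'$ if and only if $K'^\circ\subseteq K^\circ$.

**Definition 2.5 (Moreau pair).** Closed convex cones $K,L$ form a Moreau pair if

1. $\langle k,l\rangle\ge0$ and $\langle l,k\rangle\ge0$ for all $k\in K$ and $l\in L$, and
2. every $\omega\in X$ equals $k-l$ for some $k\in K$ and $l\in L$ with $\langle k,l\rangle=\langle l,k\rangle=0$.

We then call $K$ a *Moreau cone*. The pairs $(\{0\},X)$ and $(X,\{0\})$ are *trivial*.

In Euclidean space every closed convex cone is a Moreau cone [Moreau 1962]. For $\ell_p$, orthogonality equations of this kind appear in Lin [2020].

**Lemma 2.6.** *Let $(K,L)$ be a Moreau pair. Suppose $\omega=k-l$ with $k\in K$ and $l\in L$, and one of $\langle k,l\rangle$, $\langle l,k\rangle$ vanishes. Then both vanish, $k=P_K\omega$ and $l=P_L(-\omega)$. Moreover, $K^\circ=-L$ and $L^\circ=-K$.*

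*Proof.* Suppose $\langle l,k\rangle=0$. Then $\langle\omega-k,k'-k\rangle=-\langle l,k'\rangle\le0$ for all $k'\in K$, so $k=P_K\omega$ by (N). The decomposition in Definition 2.5 has the same property, so the two decompositions coincide. The other case is symmetric.

Condition 1 gives $-L\subseteq K^\circ$. If $v\in K^\circ$, then $P_Kv=0$, so $v\in-L$. The last identity is symmetric. ∎

**Mechanism 1.** *Given a Moreau pair $(K,L)$, return $x_1+P_K(x_2-x_1)$, which equals $x_2+P_L(x_1-x_2)$.*

Agents 1 and 2 each receive their nearest point in a set that does not depend on their own report. So Mechanism 1 is strategyproof and unanimous. It is dictatorial only if the pair is trivial.

## 3 Two-Agent Mechanisms

Fix a unanimous strategyproof mechanism $g(x,y)$ for two agents. Their *option sets* are
$$A(y)=\{g(x,y):x\in X\},\qquad B(x)=\{g(x,y):y\in X\}.$$
The output $g(x,y)$ is a nearest point of $A(y)$ to $x$, and a nearest point of $B(x)$ to $y$. In particular, $b\in B(x)$ if and only if $g(x,b)=b$. Unanimity gives $x\in B(x)$, so the output is within $\|x-y\|$ of both reports.

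Each statement below has a mirror image, obtained by exchanging the agents. We use these freely.

### 3.1 Option Sets

We first show that the two reports subtend an obtuse angle at the output.

**Lemma 3.1.** *Let $z=g(x,y)$. Then $g(x',y)=z$ for all $x'\in[x,z]$. Moreover,*
$$\langle y-z,x-z\rangle\le0\qquad\text{and}\qquad\langle x-z,y-z\rangle\le0.\tag{1}$$

*Proof.* Let $x'\neq x$ and $a=g(x',y)$. Then
$$\|x-z\|\le\|x-a\|\le\|x-x'\|+\|x'-a\|\le\|x-x'\|+\|x'-z\|=\|x-z\|.$$
Equality holds throughout, and strict convexity forces $a=z$.

Since $x'\in B(x')$, it follows that $\|y-z\|\le\|y-x'\|$ for all $x'\in[x,z]$. Now (N) gives the first inequality. The second is its mirror image. ∎

We will track the distance to an option set along a line, as in Nagumo's invariance argument. Given $x,p,k\in X$, put
$$y_t=p+tk,\qquad z_t=g(x,y_t),\qquad v_t=y_t-z_t,\qquad\delta(t)=\|v_t\|=\operatorname{dist}(y_t,B(x)).$$
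The function $\delta$ is Lipschitz. The differentiable function $s\mapsto\|y_s-z_t\|^2$ dominates $\delta(s)^2$, with equality at $s=t$. Hence
$$(\delta^2)'(t)=2\langle v_t,k\rangle\quad\text{for almost every }t.\tag{2}$$

**Lemma 3.2.** *Let $b\in B(x)$. Then $[x,b]\subseteq B(x)$. If $x_j\to x$, then $g(x_j,b)\to b$.*

*Proof.* Take $p=x$ and $k=b-x$. Since $x-z_t=v_t-tk$, inequality (1) gives $\delta(t)^2\le t\langle v_t,k\rangle$. By (2), $\delta(t)^2/t^2$ is nondecreasing for $t>0$. It vanishes at $t=1$, so it vanishes on $(0,1]$.

For the second claim, let $b'$ be a limit point of the bounded sequence $g(x_j,b)$. Then
$$\|x-b'\|=\lim_j\operatorname{dist}(x_j,A(b))=\operatorname{dist}(x,A(b))=\|x-b\|.$$
Passing to the limit in (1) gives $\langle x-b',b-b'\rangle\le0$. By (N), $b'=b$. ∎

### 3.2 Cone Comparison

Let $K_z$ and $L_z$ be the closed convex cones generated by $B(z)-z$ and $A(z)-z$, respectively. Put
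$$V_z=K_z^\circ,\qquad U_z=L_z^\circ .$$
Part (a) of the next lemma says that $V_z$ consists of the directions in which agent 2 cannot move the output away from $z$.

**Lemma 3.3.**

*(a) $z\in A(y)$ if and only if $y-z\in V_z$. Likewise, $z\in B(x)$ if and only if $x-z\in U_z$.*

*(b) The maps $z\mapsto V_z$ and $z\mapsto U_z$ have closed graphs.*

*(c) $-K_z\subseteq U_z$ and $-L_z\subseteq V_z$.*

*(d) If $q\in B(p)$, then $U_p\subseteq U_q$, and hence $L_q\subseteq L_p$. If $q\in A(p)$, then $V_p\subseteq V_q$.*

*Proof.* (a) We have $z\in A(y)$ if and only if $g(z,y)=z$. By Lemma 3.2, $B(z)$ is star-shaped about $z$. So by (N), $g(z,y)=z$ holds exactly when $y-z\in V_z$.

(b) Let $z_j\to z$ and $v_j\to v$ with $v_j\in V_{z_j}$. For $b\in B(z)$ we have $\langle v_j,g(z_j,b)-z_j\rangle\le0$. Lemma 3.2 gives $\langle v,b-z\rangle\le0$ in the limit.

(c) First let $b\in B(z)$. The points $b_s=z+s(b-z)$, $0<s\le1$, lie in $B(z)$. By (a), $z-b\in U_{b_s}$. Letting $s\to0$ gives $z-b\in U_z$.

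Now let $k\in K_z$, and use (2) with $x=p=z$. By (a), $v_t\in V_{z_t}$, and $z_t\to z$ as $t\downarrow0$. By (b), all limit points of the unit vectors $v_t/\delta(t)$ lie in $V_z$, where $\langle\cdot,k\rangle\le0$. So for every $\varepsilon>0$ we have $\delta'\le\varepsilon$ almost everywhere on some interval $(0,t_\varepsilon)$. Thus $\delta(t)=o(t)$, and $(z-z_t)/t\to-k$. These vectors lie in the closed cone $U_z$ by the first step.

(d) We first show that $p\in B(x)$ and $q\in B(p)$ imply $q\in B(x)$. Use (2) with $k=q-p$. For $0\le t<1$, Lemma 3.1 gives $q\in B(y_t)$, so $k\in K_{y_t}$. Also $z_t\in A(y_t)$, so $v_t\in-L_{y_t}\subseteq V_{y_t}$. Hence $\langle v_t,k\rangle\le0$, and $\delta(1)\le\delta(0)=0$.

If $u\in U_p$, then $p\in B(p+su)$ for all $s>0$. So $q\in B(p+su)$, that is, $u+(p-q)/s\in U_q$. Let $s\to\infty$. ∎

For two points $y,q$, define
$$W(y,q)=V_y\cap(-U_q)=\{w:\langle w,k\rangle\le0\le\langle w,l\rangle\text{ for all }k\in K_y,\ l\in L_q\}.$$
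Since $g(y,q)\in(y+K_y)\cap(q+L_q)$, we have
$$\langle w,q\rangle\le\langle w,g(y,q)\rangle\le\langle w,y\rangle\qquad\text{for all }w\in W(y,q).\tag{3}$$
So a nonzero vector of $W(y,q)$ separates $y$ from $q$. When there is no such vector, the cones at the two points are nested. This is the key step.

**Lemma 3.4 (Comparison).** *The set of pairs $(y,q)$ with $W(y,q)=\{0\}$ is open. For every such pair, $V_y\subseteq V_q$ and $U_q\subseteq U_y$.*

*Proof.* Openness follows from Lemma 3.3(b) and compactness of the unit sphere.

Let $v\in V_y$, and put $y'=y+sv$ with $s>0$ so small that $W(y',q)=\{0\}$. Since $y\in A(y')$, we have $-v\in L_{y'}$. The convex cone $K_{y'}-L_q$ lies in no half-space, so it equals $X$. Hence there is a point
$$c=y'-k=q-l,\qquad k\in K_{y'},\ l\in L_q .$$
By Lemma 3.3(a) and (c), $y'\in B(c)$ and $q\in A(c)$. Parts (c) and (d) then give
$$v\in-L_{y'}\subseteq-L_c\subseteq V_c\subseteq V_q .$$
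The second inclusion of the lemma is the mirror image of the first. ∎

We also record that a point which neither agent can move is selected when they pull in opposite directions.

**Lemma 3.5.** *If $z$ lies strictly between $x$ and $y$, and $g(x,z)=g(z,y)=z$, then $g(x,y)=z$.*

*Proof.* Let $w=y-z$ and $c=g(x,y)$. Then $w\in V_z$. Since $z\in B(x)$, we have $-w\in-K_x\subseteq U_x\subseteq U_c$. So $w\in W(z,c)$, and (3) gives $\langle y-z,c-z\rangle\le0$. By (N), either $c=z$ or $z$ is strictly closer to $y$ than $c$ is. The latter is impossible because $z\in B(x)$. ∎

### 3.3 Cells and Walls

Call a point $z$ *regular* if $W(z,z)=\{0\}$.

**Lemma 3.6.** *The regular points form an open dense set, on which $K_z$ and $L_z$ are locally constant and form a Moreau pair.*

*Proof.* Lemma 3.4 gives openness and local constancy. Let $z$ be regular, with cones $K$ and $L$. Condition 1 of Definition 2.5 is Lemma 3.3(c). For small $\omega$, put $c=g(z,z+\omega)$. Then $k=c-z\in K$ and $l=c-z-\omega\in L$, and $\omega=k-l$. By (1), both $\langle k,l\rangle$ and $\langle l,k\rangle$ are nonpositive, so both vanish. Scaling gives condition 2.

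For density, cover the unit sphere by finitely many closed sets $O$ on which $\|Jw-Jw'\|\le1/2$. Each set $\Sigma_O=\{z:W(z,z)\cap O\neq\varnothing\}$ is closed. It suffices to show that it has empty interior.

Otherwise there are $z$ and $z'=z+sw$, with $s>0$, $w\in W(z,z)\cap O$ and $w'\in W(z',z')\cap O$. For $c=g(z,z')$ we have $\langle w,c-z\rangle\le0\le\langle w',c-z'\rangle$ and $\|c-z'\|\le s$. Therefore
$$s=\langle w,c-z\rangle-\langle w,c-z'\rangle\le\langle w',c-z'\rangle-\langle w,c-z'\rangle\le s/2,$$
a contradiction. ∎

We can now describe $g$. As an example, take the coordinate-wise median of $x$, $y$ and $0$ in $\ell_p^d$. Its cells are the orthants, and the cone of an orthant is the opposite orthant.

**Theorem 1.** *Let $g$ be a unanimous strategyproof mechanism for two agents. There are finitely many affine hyperplanes, cutting $X$ into closed cells $C$, and Moreau cones $K(C)$ with the following properties.*

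*(a) $g(x,y)=x+P_{K(C)}(y-x)$ for all $x,y\in C$. If all cells have the same cone, this formula holds for all $x,y\in X$.*

*(b) Suppose two cells with a common facet $\Phi$ have different cones. They can be labelled $C,C'$ so that, for some unit vector $w$:*

- *$\langle w,\cdot\rangle$ is constant on $\Phi$ and larger on the interior of $C$;*
- *$g(z,z+sw)=g(z-sw,z)=z$ for all $z\in\Phi$ and $s\ge0$;*
- *$P_{K(C')}-P_{K(C)}$ is either $\omega\mapsto\max(\langle w,\omega\rangle,0)\,w$ or $\omega\mapsto|\langle w,\omega\rangle|\,w$.*

*Proof.* **The arrangement.** Call $K_z$ the *type* of a regular point $z$. It determines $L_z=-K_z^\circ$. Suppose regular points $y$ and $q$ have pairs $(K,L)$ and $(K',L')$ with $K'\not\subseteq K$. Then $V_y\not\subseteq V_q$, so Lemma 3.4 gives a unit vector
$$w\in W(y,q)=(-L)\cap K'.\tag{4}$$
For $k\in K$ we have $\|w-k\|\ge\langle w,w-k\rangle\ge1$. Hence distinct types meet the unit ball in sets at Hausdorff distance at least 1. By compactness, there are finitely many types.

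By (3), a level set of $\langle w,\cdot\rangle$ separates all regular points of type $K$ from all those of type $K'$. Choose one such hyperplane for each pair of distinct types. The interior of each resulting cell $C$ contains regular points of exactly one type $K(C)$. By density and Lemma 3.3(b), the pair $(K,L)$ of $C$ satisfies
$$-L\subseteq V_z\quad\text{and}\quad-K\subseteq U_z\qquad\text{for all }z\in C.\tag{5}$$

**Part (a).** We prove that for any Moreau pair $(K,L)$,
$$-L\subseteq V_x\ \text{ and }\ -K\subseteq U_y\quad\Longrightarrow\quad g(x,y)=x+P_K(y-x).\tag{6}$$
The hypotheses give $K_x\subseteq K$ and $L_y\subseteq L$. So $g(x,y)=x+k=y+l$ with $k\in K$ and $l\in L$. By (1), $\langle k,l\rangle\le0$, so it vanishes and Lemma 2.6 applies. Statements (5) and (6) give (a).

**Part (b).** Label the cells so that their pairs $(K,L)$ and $(K',L')$ satisfy $K'\not\subseteq K$, and take $w$ as in (4). By (5), $w\in W(y,q)$ for all $y\in C$ and $q\in C'$. The first two claims follow from (3) and Lemma 3.3(a).

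Let $H=\{h:\langle w,h\rangle=0\}$, and fix $x$ in the relative interior of $\Phi$. For small $h\in H$, both $x$ and $x+h$ lie in $\Phi$. Part (a), applied to both cells, and (3) give $P_Kh=P_{K'}h\in H$. By scaling, every $h\in H$ can be written as
$$h=k-l,\qquad k\in K\cap K'\cap H,\quad l\in L\cap L'\cap H,\quad\langle k,l\rangle=\langle l,k\rangle=0 .$$
Since $-w\in L$ and $\langle w,k\rangle=0$, Lemma 2.6 gives $\langle k,w\rangle=0$. Since $w\in K'$ and $\langle w,l\rangle=0$, it also gives $\langle l,w\rangle=0$.

Let $\omega=h+sw$ with $s=\langle w,\omega\rangle\ge0$. Lemma 2.6 applies to $\omega=(k+sw)-l$ for the pair $(K',L')$, and to $\omega=k-(l-sw)$ for the pair $(K,L)$. Hence $P_{K'}\omega-P_K\omega=sw$.

It remains to treat $s<0$. There are two cases.

- If $K\not\subseteq K'$, apply the same argument with the cells exchanged. The unit normal is now $-w$, and we obtain $P_{K'}\omega-P_K\omega=|s|w$.
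- If $K\subseteq K'$, let $y\in C'$. Then $-L\subseteq V_x$ and $-K\subseteq-K'\subseteq U_y$. By (6) and (a), $P_K(y-x)=P_{K'}(y-x)$. The vector $y-x$ ranges over all small $\omega$ with $s\le0$, so the difference vanishes there. ∎

## 4 Approximately Optimal Mechanisms

We begin with the positive side.

**Mechanism 2.** *Given an orthogonal basis, return in each coordinate the $\lceil n/2\rceil$-th smallest report.*

For $n\ge3$, Mechanism 2 is near-unanimous. It is strategyproof [Gershkov et al. 2020] and has ratio at most 3. Appendix A.1 gives the short proofs.

The next observation, also used by Jia [2026], links approximation to near-unanimity.

**Lemma 4.1.** *A strategyproof mechanism that is not near-unanimous has ratio at least $n-1$. A dictatorship has ratio $n-1$.*

*Proof.* Suppose all agents except possibly one report $x$, and the output is $z\ne x$. Move the remaining agent to $z$. The output stays at $z$, with social cost $(n-1)\|z-x\|$. The point $x$ has social cost $\|z-x\|$.

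For a dictator at $x_1$ and any point $y$,
$$\mathsf{sc}(x_1,\boldsymbol x)\le(n-1)\|x_1-y\|+\sum_{i>1}\|x_i-y\|\le(n-1)\,\mathsf{sc}(y,\boldsymbol x).\qquad∎$$

### 4.1 Counting Walls

We now extract an orthogonal basis from an arbitrary near-unanimous mechanism. The role of near-unanimity is that fixing one agent leaves a unanimous mechanism, so Theorem 1 applies to it.

**Theorem 2.** *Let $n\ge3$. A near-unanimous strategyproof mechanism on $X$ exists if and only if $X$ has an orthogonal basis. If it has one, then $\alpha_n(X)\le3$. Otherwise $\alpha_n(X)=n-1$.*

*Proof.* By Mechanism 2 and Lemma 4.1, it suffices to construct an orthogonal basis from a near-unanimous strategyproof $f$.

For $0\le t\le n$, let $G_t(x,y)$ be the output when agents $1,\dots,t$ report $y$ and the others report $x$. For $1\le t\le n$, let $F_t(x,y,r)$ be the output when the agents before $t$ report $y$, agent $t$ reports $r$, and the agents after $t$ report $x$. Then
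$$F_t(x,y,x)=G_{t-1}(x,y),\qquad F_t(x,y,y)=G_t(x,y).$$
Each $G_t$, and each $F_t(\cdot,\cdot,r)$, is a unanimous strategyproof mechanism for two agents.

Apply Theorem 1 to every $G_t$. After a translation, we may assume that the origin is interior to a cell of each of them. So there are an open ball $N$ centered at $0$ and cones $K_t$ with
$$G_t(x,y)=x+P_{K_t}(y-x)\quad\text{for }x,y\in N,\qquad K_0=\{0\},\quad K_n=X.\tag{7}$$
Next apply Theorem 1 to every $g_t=F_t(\cdot,\cdot,0)$. Shrink $N$ so that it meets only those hyperplanes of the $g_t$ that pass through $0$. From now on we consider only these hyperplanes and the cells that meet $N$. All these cells contain $0$.

**Step 1: a basis.** Choose an open ball $\Omega\subset N$ that misses all these hyperplanes. Let $C_t^+$ and $C_t^-$ be the cells of $g_t$ containing $\Omega$ and $-\Omega$. For $\omega\in\Omega$, Theorem 1(a) and (7) give
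$$P_{K(C_t^+)}\omega=g_t(0,\omega)=G_{t-1}(0,\omega)=P_{K_{t-1}}\omega,$$
$$P_{K(C_t^-)}\omega=\omega+g_t(-\omega,0)=\omega+G_t(-\omega,0)=P_{K_t}\omega .$$
Summing over $t$,
$$\omega=\sum_{t=1}^n\big(P_{K(C_t^-)}\omega-P_{K(C_t^+)}\omega\big).\tag{8}$$

Walk from $\Omega$ to $-\Omega$ along a generic segment. It crosses the hyperplanes of $g_t$ one at a time, and each crossing leaves the side that contains $\Omega$. Consider a crossing at which the cone changes, with the notation of Theorem 1(b).

- If it goes from $C$ to $C'$, then $\langle w,\omega\rangle>0$ on $\Omega$. The projection of $\omega$ changes by $\langle w,\omega\rangle w$.
- If it goes from $C'$ to $C$, then $\langle w,\omega\rangle<0$ on $\Omega$. The change is either $0$ for all $\omega\in\Omega$, or $\langle w,\omega\rangle w$ for all $\omega\in\Omega$.

Let $e_1,\dots,e_\nu$ list the unit vectors $w$ of all the nonzero changes, over all $t$ and with repetition. Then (8) reads
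$$\omega=\sum_{i=1}^{\nu}\langle e_i,\omega\rangle e_i .$$
This holds on the open set $\Omega$, and hence on $X$ by linearity. Each summand is a linear map of trace $\langle e_i,e_i\rangle=1$, so $\nu=d$. The vectors $e_i$ span $X$. They therefore form a basis, with coordinate functionals $\langle e_i,\cdot\rangle$.

Fix $i$, let $t$ be the index that produced $e_i$, and let $H=\{h:\langle e_i,h\rangle=0\}$. This hyperplane is the span of the other basis vectors. It remains to prove that $\|z\|\le\|z+se_i\|$ for all $z\in H$ and $s\in\mathbb R$.

**Step 2: the cone of $g_t$ changes across every facet in $H$.** For each hyperplane $E$ of $g_t$, fix a unit vector $w_E$ with $E=\{h:\langle w_E,h\rangle=0\}$. By Theorem 1(b) and the identity $\max(a,0)=(a+|a|)/2$, every cell $C$ satisfies
$$P_{K(C)}-P_{K(C_t^+)}=\text{(a linear map)}+\sum_E\gamma_E(C)\,|\langle w_E,\cdot\rangle|\,w_E$$
for some real numbers $\gamma_E(C)$. These numbers are unique, because different summands fail to be differentiable along different hyperplanes.

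The number $\gamma_H$ changes between adjacent cells exactly when their common facet lies in $H$ and their cones differ. Two cells on the same side of $H$ are joined by a generic segment that avoids $H$. So $\gamma_H$ is constant on each side. The two constants differ, since the cone changes across at least one facet in $H$. Hence it changes across all of them.

**Step 3: the incentives of agent $t$.** Let $z\in H\cap N$. By Step 2 and Theorem 1(b), there is $w\in\{e_i,-e_i\}$ such that $x=z-sw$ and $y=z+sw$ satisfy
$$F_t(z,y,0)=F_t(x,z,0)=z\tag{9}$$
for all $s>0$. Take $s$ so small that $x,y\in N$. Lemma 3.5 gives $F_t(x,y,0)=z$.

In (9), move agent $t$ to the output. This gives $G_{t-1}(z,y)=G_t(x,z)=z$. By (7), $P_{K_{t-1}}w=0$ and $P_{K_t}w=w$. So for every $q$ strictly between $x$ and $y$,
$$F_t(q,y,q)=G_{t-1}(q,y)=q,\qquad F_t(x,q,q)=G_t(x,q)=q .$$
Lemma 3.5, applied to $F_t(\cdot,\cdot,q)$, yields $F_t(x,y,q)=q$.

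Thus agent $t$, located at $0$, receives $z$ when she is truthful and can obtain any such $q$ by reporting it. Strategyproofness gives $\|z\|\le\|z+s'e_i\|$ for all $|s'|<s$. By convexity this holds for all real $s'$, and by scaling it holds for all $z\in H$. ∎

### 4.2 Budget Aggregation

Orthogonal bases are missing in some familiar spaces. In budget aggregation, the reports and the output lie in the simplex $\{x\in\mathbb R^m_{\ge0}:\sum_ix_i=1\}$. Under the $\ell_1$ distance, a strategyproof mechanism can minimize the social cost exactly [Goel et al. 2019; Freeman et al. 2021]. This does not extend to nearby values of $p$.

**Corollary 4.2.** *Let $m\ge5$, $n\ge3$, $1<p<\infty$ and $p\ne2$. Under the $\ell_p$ distance, no strategyproof budget aggregation mechanism is near-unanimous, and the optimal deterministic ratio is $n-1$.*

The proof is in Appendix A.2.

## 5 Dictatorial Norms

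### 5.1 Scale Reduction

We reduce to two agents by the induction of Tang, Yu and Zhao [2020], who credit a similar step to Bordes et al. [2011]. It does not need group-strategyproofness.

**Lemma 5.1.** *An arbitrary norm is dictatorial if all of its unanimous strategyproof two-agent mechanisms are dictatorial.*

*Proof.* We use induction on $n$. Let $f$ be unanimous and strategyproof with $n\ge3$, and put $G(x,y)=f(x,y,\dots,y)$.

Suppose $G(x,y)=x$ for all $x,y$. In any profile, moving agents $2,\dots,n$ to the output shows that the output is $x_1$.

Otherwise $G(x,y)=y$ for all $x,y$. Then each $f(x_1,\cdot)$ is unanimous, and has a dictator by induction. Suppose $x_1$ and $x_1'$ give different dictators $i$ and $j$. Let $i$ report $x_1'$ and let $j$ report $x_1$. Agent 1, located at $x_1$, then gains by reporting $x_1'$. So the dictator does not depend on $x_1$. ∎

**Theorem 3.** *A smooth, strictly convex norm in dimension $d\ge2$ is dictatorial if and only if it has no nontrivial Moreau pair.*

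*Proof.* A nontrivial pair gives the non-dictatorial Mechanism 1. Suppose there is none, and apply Theorem 1 to a unanimous strategyproof two-agent mechanism. Every cell has cone $\{0\}$ or $X$.

Adjacent cells cannot have different cones. Indeed, $P_X-P_{\{0\}}$ is the identity, whose image is not contained in a line. So all cells have the same cone, and the mechanism is dictatorial by Theorem 1(a). Lemma 5.1 completes the proof. ∎

### 5.2 Generic Norms

Give the set of all norms on $\mathbb R^d$ the topology of uniform convergence on compact sets. Let $|\cdot|$ be the Euclidean norm.

Let $\mathcal U$ be the set of norms $\rho$ that are $C^2$ away from $0$ and for which $\rho^2$ has a positive definite Hessian there. These norms are smooth and strictly convex. They are also dense. Any norm can be approximated by one of the form $(\sum_j\ell_j(x)^{2k})^{1/(2k)}$ with linear $\ell_j$, and adding $\varepsilon|x|^2$ to its square gives a member of $\mathcal U$.

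A *flat triple* of $\rho\in\mathcal U$ consists of $u\ne0$ and $\xi,v\notin\mathbb Ru$ such that
$$D\rho(u+t\xi)\,v=O(t^2)\quad\text{as }t\to0 .$$
The next lemma is the only place where $d\ge3$ is used.

**Lemma 5.2.** *If $d\ge3$ and $\rho\in\mathcal U$ has a nontrivial Moreau pair, then $\rho$ has a flat triple.*

*Proof.* Since $K-L=X$, one of the two cones, say $K$, has dimension at least two. By nontriviality, $K\neq X$. By Lemma 2.6,
$$J(K)=\{\varphi\in X^*:\varphi\ge0\text{ on }L\},$$
so $J(K)$ is also a closed convex cone. The map $J=\rho\,D\rho$ is a $C^1$ diffeomorphism away from $0$.

Suppose $K$ has empty interior. Then so does $J(K)$, which therefore lies in a hyperplane $\{\varphi:\varphi(v)=0\}$ with $v\neq0$. Take $u\ne0$ in the relative interior of $K$, and $\xi\in\operatorname{span}K\setminus\mathbb Ru$. Then $J(u+t\xi)(v)=0$ for small $t$.

Suppose instead that $K$ has interior points. We use Alexandrov's theorem: the boundary of a convex set with interior is twice differentiable at almost every point [Schneider 2014]. The map $J$ sends $\partial K$ onto $\partial J(K)$ and preserves sets of $(d-1)$-dimensional measure zero in both directions. So there is $u\in\partial K\setminus\{0\}$ such that $\partial K$ is twice differentiable at $u$ and $\partial J(K)$ is twice differentiable at $J(u)$.

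Since $d\ge3$, there is a vector $\xi\notin\mathbb Ru$ tangent to $\partial K$ at $u$. Choose $u_t\in\partial K$ with $u_t=u+t\xi+O(t^2)$. The tangent hyperplane of the cone $J(K)$ at $J(u)$ has the form $\{\varphi:\varphi(v)=0\}$ with $v\neq0$. The point $J(u_t)\in\partial J(K)$ is within $O(t)$ of $J(u)$, hence within $O(t^2)$ of this hyperplane. Since $J$ is locally Lipschitz, $J(u+t\xi)(v)=O(t^2)$.

In both cases $J(u)(v)=0$, so $v\notin\mathbb Ru$. ∎

Two further lemmas are proved in Appendix B.

**Lemma 5.3.** *The norms without a flat triple are dense in $\mathcal U$.*

**Lemma 5.4.** *For $d\ge2$, the dictatorial norms form an open subset of the space of all norms on $\mathbb R^d$.*

**Theorem 4.** *For $d\ge3$, the dictatorial norms form an open dense subset of the space of all norms on $\mathbb R^d$.*

*Proof.* Density follows from Lemmas 5.2 and 5.3 and Theorem 3. Openness is Lemma 5.4. ∎

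A randomized mechanism is *universally strategyproof* if it is a lottery over deterministic strategyproof mechanisms.

**Corollary 5.5.** *For a dictatorial norm, every unanimous, universally strategyproof mechanism is a random dictatorship. Its ratio is at least $2-2/n$.*

*Proof.* Almost every mechanism $f$ in the lottery is unanimous on a fixed countable dense set $S$. Merging all agents gives $\|f(x,\dots,x)-x\|\le\|x'-x\|$ for every $x'\in S$. So $f$ is unanimous, and hence dictatorial.

Some agent is the dictator with probability at least $1/n$. Place her at distance 1 from a point where all the others are located. The optimum is 1, and the expected social cost is at least $1+(n-2)/n$. ∎

## 6 Discussion and Open Problems

Theorem 4 concerns all norms, but Theorems 1–3 use smoothness and strict convexity. We do not know whether the dichotomy holds for polyhedral norms, or for strictly convex norms with corners.

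Theorem 2 produces an orthogonal basis from a near-unanimous mechanism. It does not show that the mechanism itself acts coordinate by coordinate. Proving this for every smooth, strictly convex norm would extend the Euclidean rigidity theorem of Jia [2026].

Finally, Tang, Yu and Zhao [2020] ask for a characterization of randomized strategyproof mechanisms in several dimensions. Corollary 5.5 gives one for generic norms under universal strategyproofness. The question remains open for strategyproofness in expectation. Their centroid mechanism shows that this class is larger in every norm.

## Appendix A: Approximately Optimal Mechanisms

### A.1 Strategyproofness and Ratio of Mechanism 2

In an orthogonal basis, multiplying a coordinate by a number in $[0,1]$ does not increase the norm, by convexity. Call a sequence of such operations *shrinking*.

An agent's option set is a box, and the output $c$ is obtained by clamping each coordinate of her report $x$ to that box. For any $c'$ in the box, $x-c$ arises from $x-c'$ by shrinking. This proves strategyproofness.

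The bound on the ratio adapts the argument for $\ell_p$ in Hastings [2026]. Translate so that $0$ is optimal, and let $c$ be the output. Obtain $\tilde x_i$ by clamping each coordinate of $x_i$ to the interval between $0$ and the corresponding coordinate of $c$. Then $\|\tilde x_i\|\le\|x_i\|$.

In each coordinate, at least $n/2$ of the $\tilde x_i$ agree with $c$. So $c$ arises from $\frac2n\sum_i\tilde x_i$ by shrinking, and $n\|c\|\le2\,\mathsf{sc}(0,\boldsymbol x)$. Therefore
$$\mathsf{sc}(c,\boldsymbol x)\le\mathsf{sc}(0,\boldsymbol x)+n\|c\|\le3\,\mathsf{sc}(0,\boldsymbol x).\qquad∎$$

### A.2 Proof of Corollary 4.2

Let $X=\{h\in\ell_p^m:\sum_ih_i=0\}$. The proof of Lemma 4.1 works inside the simplex, so it suffices to exclude a near-unanimous strategyproof mechanism $f$.

Let $o$ be the center of the simplex, and put $f_k(\boldsymbol x)=k\,(f(o+\boldsymbol x/k)-o)$. For each profile in $X^n$, this is defined for large $k$. It is also bounded in $k$. To see this, start from the unanimous profile at $x_1$ and move the agents to their reports one at a time. Each new output is at least as close to the mover as the previous output was.

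The pointwise limit of $f_k$ along a free ultrafilter is a near-unanimous strategyproof mechanism on $X$. By Theorem 2, it remains to show that $X$ has no orthogonal basis.

Suppose $e$ belongs to an orthogonal basis, and let $H$ be the span of the other vectors, so $\dim H=m-2$. With $\psi(t)=|t|^{p-1}\operatorname{sgn}t$, orthogonality gives
$$\sum_ie_i\,\psi(h_i)=0\qquad\text{for all }h\in H.\tag{10}$$

Let $e_i\ne0$. We claim that the coordinate $h_i$, as a functional on $H$, is a possibly zero multiple of another coordinate. Suppose not. Complete $h_i$ to a basis of $H^*$ with $m-3$ other coordinates, and let $h_j,h_k$ be the remaining two.

Choose $a,b,c\in H$ with $a_i=b_i=c_i=1$, such that those $m-3$ coordinates vanish on $a$, and $b_j=c_k=0$. Take successive finite differences of (10) in the directions $a,b,c$, at a point with $h_i=-1$. Every term except the $i$-th is annihilated. We obtain
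$$0=\psi(2)-3\psi(1)+3\psi(0)-\psi(-1)=2^{p-1}-2,$$
which contradicts $p\ne2$.

So each $i$ in the support of $e$ occurs in a linear relation on $H$ involving at most two coordinates. The linear relations on $H$ form a two-dimensional space that contains $\sum_ih_i=0$. Since $m\ge5$, this space cannot be spanned by two relations involving at most two coordinates each. All such relations are therefore proportional, and $e$ has at most two nonzero entries.

Thus each of the $m-1$ basis vectors is a multiple of the difference of two standard unit vectors. As $m-1>m/2$, the supports of two of them, $e$ and $e'$, share exactly one index. Then $h=e'$ violates (10). ∎

For the second row of Table 1, note that this space does have a nontrivial Moreau pair. It consists of the line through $(1,-1,0,\dots,0)$ and the subspace $\{h\in X:h_1=h_2\}$.

## Appendix B: Generic Norms

### B.1 Proof of Lemma 5.3

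We use a category argument in the style of Banach's proof that nowhere differentiable functions are generic. The set $\mathcal U$ is open in the Banach space of even, positively 1-homogeneous functions that are $C^2$ on the Euclidean sphere. It is therefore a Baire space in the $C^2$ topology.

For a linear functional $\ell$, put $\theta(x)=\ell(x)/|x|$. If $u\ne0$ and $\xi,v\notin\mathbb Ru$, a generic $\ell$ satisfies
$$D\theta(u)\xi\ne0\qquad\text{and}\qquad D\theta(u)v\ne0 .$$
So the set of all such triples is covered by countably many compact subsets $T$, on each of which a single $\ell$ satisfies both conditions.

For such a $T$ and an integer $M\geq1$, let $\mathcal F_{T,M}$ consist of the $\rho\in\mathcal U$ for which some $(u,\xi,v)\in T$ satisfies
$$|D\rho(u+t\xi)v|\le Mt^2\qquad\text{for all }|t|\le1/M.\tag{11}$$
These sets are closed in $\mathcal U$, and they contain every norm with a flat triple. By Baire's theorem, it suffices to show that each has empty interior.

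Suppose $\rho$ is interior to $\mathcal F_{T,M}$. For $\lambda\ge1$, put
$$\rho_\lambda(x)=\rho(x)+\varepsilon\lambda^{-2}|x|\cos(\lambda\theta(x)).$$
The perturbation is even and 1-homogeneous, and its $C^2$ norm is $O(\varepsilon)$ uniformly in $\lambda$. So for a small fixed $\varepsilon>0$, every $\rho_\lambda$ satisfies (11) with some triple $(u,\xi,v)\in T$ depending on $\lambda$.

For each fixed real $s$, as $\lambda\to\infty$,
$$\lambda\,D\rho_\lambda(u+s\xi/\lambda)v=\lambda D\rho(u)v+s\,D^2\rho(u)(\xi,v)-\varepsilon|u|\,(D\theta(u)v)\,\sin\!\big(\lambda\theta(u)+s\,D\theta(u)\xi\big)+o(1).$$
By (11), the left side tends to $0$. Taking second differences in $s$ removes the first two terms on the right.

Pass to a subsequence along which the triple converges and $\lambda\theta(u)$ converges modulo $2\pi$. We obtain a function $s\mapsto a\sin(\vartheta+bs)$ with $ab\ne0$, all of whose second differences vanish. This is impossible. ∎

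### B.2 Proof of Lemma 5.4

Suppose non-dictatorial norms $\rho_k$ converge to a dictatorial norm $\rho$. By Lemma 5.1, each $\rho_k$ has a unanimous, strategyproof, non-dictatorial two-agent mechanism $g_k$.

Color a pair $(x,y)$ with $x\ne y$ *red* if $g_k(x,y)$ is strictly closer to $x$ than to $y$ in $\rho_k$, and *blue* otherwise. There is a profile with $z=g_k(x,y)\ne x$. Then $g_k(x,z)=z$, so $(x,z)$ is blue. Symmetrically, some pair is red.

For $d\ge2$, the space of pairs of distinct points is connected. So some pair lies in the closure of both color classes. Translating and rescaling $g_k$, we may take this pair to be $(0,e_k)$ with $|e_k|=1$. Passing to a subsequence, $e_k\to e$.

Since $\rho_k(g_k(x,y)-x)\le\rho_k(x-y)$, the mechanisms have a pointwise limit $g$ along a free ultrafilter. All limits below are taken along it. The mechanism $g$ is unanimous and strategyproof for $\rho$, so it is dictatorial.

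Suppose $g(x,y)=x$ for all $x,y$. Choose pairs $(x_k,y_k)\to(0,e)$ that are blue for $g_k$. Let $b_k=g_k(0,y_k)$, and let $b$ be the limit of this bounded sequence. Strategyproofness for agent 2 gives
$$\rho_k(g_k(0,b)-b)\le\rho_k(b_k-b)\to0 .$$
Hence $b=g(0,b)=0$. Strategyproofness for agent 1 now gives
$$\rho_k(g_k(x_k,y_k)-x_k)\le\rho_k(b_k-x_k)\to0 .$$
Since $y_k-x_k\to e\ne0$, some of the chosen pairs are red, a contradiction. If agent 2 is the dictator of $g$, the same argument applies with the agents and the colors exchanged. ∎
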